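# Intermediate cofinal types of σ-directed sets without choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Tanno determined the pre-Tukey order on five σ-directed sets under a hypothesis (⋆). We show that none of the four arrows in their diagram is a covering relation, and that three of them contain a copy of $(\mathcal P(\mathbb R),\subseteq)$. We prove this, and their diagram, both from (⋆) and from AD. The method also embeds $\mathcal P(\omega)/\mathrm{fin}$, in ZFC, into the Tukey order of $G_\delta$ σ-ideals of compact sets. Finally, we answer a question of Sakai and Tanno: Tukey and pre-Tukey reducibility coincide if and only if the axiom of choice holds.

## 1. Introduction

We work in ZF+DC except in §7 (ZFC) and §8 (ZF). Directed sets are preordered. A *Tukey map* sends unbounded sets to unbounded sets, and $D\le_T E$ means that there is one from $D$ to $E$.

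Following [ST], $D$ is *pre-Tukey reducible* to $E$, written $D\preceq E$, if there is $\pi:D\to\mathcal P(E)\setminus\{\emptyset\}$ such that $\{d:\exists e'\in\pi(d)\ e'\le e\}$ is bounded for every $e\in E$. We write $\prec$ for the strict relation.

Order $\omega^\omega$ by eventual domination. Order the meager ideal $\mathcal M$, the null ideal $\mathcal N$ and $\mathrm{Top}=[\omega^\omega]^\omega$ by inclusion. The hypothesis (⋆) says:

* $\omega_1$ is inaccessible in $L[S]$ for every set $S$ of ordinals;
* every set of reals has a *code* $(S,\varphi)$, that is, it equals $\{x:L[S][x]\models\varphi(S,x)\}$ for a set $S$ of ordinals and a formula $\varphi$.

### Previous results

Sakai and Tanno [ST] proved from (⋆) that
$$\omega^\omega\prec\mathcal M\prec\mathcal N\prec\mathrm{Top},\qquad \omega_1\prec\mathrm{Top},$$
and that $\omega_1$ is incomparable with $\omega^\omega$, $\mathcal M$ and $\mathcal N$. Their hypothesis holds in the Solovay model and in $L(\mathbb R)$ under AD. To my knowledge it is open whether AD+DC implies (⋆), and I know of no later improvement of their theorem.

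In ZFC, Louveau and Veličković [LV] embedded $\mathcal P(\omega)/\mathrm{fin}$ into the Tukey order of analytic P-ideals under inclusion. Those orders are not σ-directed. Solecki's survey [So2, §3] records the corresponding statement for analytic σ-ideals of compact sets as unknown, with partial progress by Mátrai. It singles out the ideals with property $(*)$, defined in §7.

Many localization cardinals and cofinalities of Borel ideals are consistently distinct [GS, HRZ]. Through the absoluteness argument of [ST, §4.5], such results can separate definable orders in particular models, under additional large cardinal assumptions.

### New results

A *filter* means a filter on $\omega$ containing the cofinite filter $\mathrm{Fr}$. We allow the improper filter $\mathcal P(\omega)$. In §5 we define, for each filter $F$, σ-directed preorders $\mathbf A_F$ and $\mathbf B_F$ on Borel sets of reals.

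**Theorem A (ZF+DC).** Assume either (⋆) or AD.

1. For every filter $F$,
$$\omega^\omega\preceq\mathbf A_F\preceq\mathcal M\preceq\mathbf B_F\preceq\mathcal N.$$
All four reductions are strict if $F\notin\{\mathrm{Fr},\mathcal P(\omega)\}$.
2. For filters $F,G$, each of the following is equivalent to $G\subseteq F$:
$$\mathbf A_F\preceq\mathbf A_G,\qquad \mathbf A_F\preceq\mathbf A_G\times\omega_1,\qquad \mathbf B_F\preceq\mathbf B_G,\qquad \mathbf B_F\preceq\mathbf B_G\times\omega_1 .$$
3. $\omega_1\not\preceq\mathcal N$, $\ \omega^\omega\not\preceq\omega_1$, and $\mathcal N\prec\mathcal N\times\omega_1\prec\mathrm{Top}$.

This contains the whole Sakai–Tanno diagram.

**Corollary.** Under either hypothesis, each of the open intervals $(\omega^\omega,\mathcal M)$, $(\mathcal M,\mathcal N)$ and $(\omega_1,\mathrm{Top})$ of σ-directed types contains a copy of $(\mathcal P(\mathbb R),\subseteq)$. Hence each contains a copy of every partial order on a quotient of $\mathbb R$. The first two contain copies of $\mathcal P(\omega)/\mathrm{fin}$ consisting of Borel preorders.

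There are only $\mathcal P(\mathbb R)$ many preorders on sets of reals, so these families are as large as possible. In the interval $(\mathcal N,\mathrm{Top})$ I obtain only the one type $\mathcal N\times\omega_1$.

**Theorem B (ZFC).** $\mathcal P(\omega)/\mathrm{fin}$ embeds into the Tukey order of $G_\delta$ σ-ideals of compact sets with property $(*)$. The image lies strictly between $\mathbb N^{\mathbb N}$, ordered pointwise, and the ideal NWD of compact nowhere dense subsets of $2^\omega$.

**Theorem C (ZF).** The relations $\le_T$ and $\preceq$ coincide on directed sets if and only if AC holds.

Theorem C answers [ST, Question 5.1].

**Sources of ideas.** Logarithmic submeasures on rapidly growing finite sets are in the spirit of [LV]. Lemma 6 is a measure-theoretic form of "rapid reading" in creature forcing [GS, KS]. Lemma 3 abstracts the amoeba argument of [ST]. Section 8 adapts Todorcevic's directed sets built from stationary sets [To], and its last step follows Truss [Tr].

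## 2. Preliminaries

**Lemma 1 (ZF).** $D\preceq E$ if and only if there is a family $(D_e)_{e\in E}$ of bounded subsets of $D$, increasing in $e$, with union $D$.

*Proof.* Given $\pi$, put $D_e=\{d:\exists e'\in\pi(d)\ e'\le e\}$. Given the family, put $\pi(d)=\{e:d\in D_e\}$. ∎

It follows that a monotone map $E\to D$ with cofinal range gives $D\preceq E$. A cofinal order embedding gives reductions both ways. Also $D\times D'$ is a least upper bound of $D$ and $D'$.

Let $\Lambda=\prod_j[\omega]^{\le2^j}$, a product of discrete spaces. Say that $T\in\Lambda$ *captures* $y\in\omega^\omega$ if $y(j)\in T(j)$ for almost all $j$. Here "almost all" means all but finitely many.

A *localizer* for a preorder $E$ is a map $\psi:\Lambda\to E$ such that, for each $e\in E$, there is $y$ with $e\le\psi(T)$ for every $T$ capturing $y$.

One $T$ captures any given countable set of reals, so a preorder with a localizer is σ-directed. Using a pairing function, localizers for $E$ and $E'$ give one for $E\times E'$.

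We use the following classical facts, whose proofs need only DC.

**(F1)** (Bartoszyński; see [BJ, §2.3].) There are null sets $N_y$, for $y\in\omega^\omega$, such that for each null set $N$ some $T\in\Lambda$ captures every $y$ with $N_y\subseteq N$.

Consequently, *if $E$ has a localizer then $E\preceq\mathcal N$*. Indeed, apply Lemma 1 to the sets $E_N$ of those $e$ having a witness $y$ with $N_y\subseteq N$. The set $E_N$ is bounded by $\psi(T)$.

**(F2)** Every null set is contained in $\limsup_jO_j$ for some clopen sets $O_j$ with $\mu(O_j)\le4^{-j}$. Coding clopen sets by integers, we obtain a localizer for $\mathcal N$:
$$\psi_{\mathcal N}(T)=\limsup_j\bigcup\{O\in T(j):\mu(O)\le4^{-j}\}.$$

**(F3)** Let $Z$ be a product of $\omega$ many finite sets, each with at least two elements. Consider pairs $(z,I)$, where $z\in Z$ and $I$ is a partition of $\omega$ into finite intervals. Say that $u\in Z$ *matches* $(z,I)$ if $u=z$ on infinitely many intervals of $I$. Put $(z,I)\le(z',I')$ if almost every interval of $I'$ contains an interval of $I$ on which $z=z'$. Then
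$$(z,I)\mapsto\{u:u\text{ does not match }(z,I)\}$$
is a cofinal order embedding into the meager ideal of $Z$. See [Bl, §5]; the proofs given there for two-element factors apply unchanged.

**(F4)** (Talagrand [Ta].) If a proper filter has the Baire property, there is an interval partition such that each member of the filter meets almost all its intervals.

We topologize interval partitions by identifying them with their sequences of endpoints.

## 3. Selection

In this section assume (⋆) or AD. In both cases all sets of reals are measurable and have the Baire property. Under (⋆) this is Solovay's argument [Sv]: a set with code $(S,\varphi)$ agrees with a Borel set on the reals random over $L[S]$, and these form a conull set. The same holds for Cohen reals and category.

The first clause of (⋆) also holds under AD, because $\omega_1$ is regular and does not inject into $\mathbb R$.

**Lemma 2.** Every $\rho:2^\omega\to\omega_1$ is bounded on a conull set and on a comeager set.

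*Proof.* Only countably many fibers of $\rho$ are non-null. Let $\alpha<\omega_1$ bound their indices, and put $H=\{x:\rho(x)>\alpha\}$. The set $\{(x,x')\in H^2:\rho(x')\le\rho(x)\}$ has null vertical sections, so it is null by Fubini. Together with its reflection it covers $H^2$. Hence $H$ is null. For category, use the Kuratowski–Ulam theorem. ∎

Let $\mathbb{LOC}$ be localization forcing. A condition is a pair $(s,U)$ with $s\in\prod_{j<k}[\omega]^{\le2^j}$ and $U\in[\omega^\omega]^{\le2^k}$ for some $k$. An extension enlarges $s$ and $U$, and puts $y(j)$ into each new entry $s'(j)$ for every $y\in U$.

This forcing adds $T\in\Lambda$ capturing all ground-model reals. It is Suslin ccc. Therefore a generic filter over a transitive ZFC model restricts to a generic filter over any inner ZFC model [BJ, §3.6].

Call $A\subseteq\Lambda$ *large* if there is $y$ such that $A$ contains every $T$ capturing $y$.

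**Lemma 3.** Let $M=L[S]$ for a set $S$ of ordinals, and let $p\in M$. If $A=\{T:M[T]\models\theta(p,T)\}$ is large, then $A$ contains every $T$ that is $\mathbb{LOC}$-generic over $M$.

*Proof.* Otherwise some $q\in\mathbb{LOC}^M$ forces $M[\dot T]\models\neg\theta(p,\dot T)$. Let $y$ witness largeness. Since $\omega_1$ is inaccessible in $M[y]$, there is a generic filter over $M[y]$ containing $q$. The resulting $T$ captures $y$, so $T\in A$. But $T$ is also generic over $M$ below $q$, so $T\notin A$. ∎

**Lemma 4.**

(a) Suppose $R\subseteq2^\omega\times\Lambda$ has all sections $R_x$ large. Then there is a function $g$ on a conull set with $g(x)\in R_x$. There is also such a function on a comeager set.

(b) If $(R_\alpha)_{\omega\le\alpha<\omega_1}$ is a sequence of large sets, then $\bigcap_\alpha R_\alpha\ne\emptyset$.

*Proof of (a) from (⋆).* Let $(S,\varphi)$ be a code for $R$. By Lemma 3, every $T$ generic over $L[S][x]$ lies in $R_x$. By Lemma 2, there is $\alpha<\omega_1$ bounding $(2^{2^{\aleph_0}})^{L[S][x]}$ on a conull set and on a comeager set. Fix an enumeration of $\alpha$ in type $\omega$.

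For each such $x$, use the canonical well-order of $L[S][x]$ to take the least surjection from $\alpha$ onto that model's dense subsets of $\mathbb{LOC}$. Meet these sets in the order of the fixed enumeration, always taking the least suitable condition. This defines a generic $g(x)$.

*Proof of (a) from AD.* We recall the standard unfolding argument, which needs only that the sections are nonempty. Code $\Lambda$ into $2^\omega$. By Jankov–von Neumann uniformization, it suffices to find analytic subsets of $R$ with conull domain and with comeager domain.

For category, play the unfolded Banach–Mazur game for $R$ [K, §21.C]. Player I has no winning strategy, because $\operatorname{dom}R=2^\omega$. The outcomes of a winning strategy for II form an analytic subset of $R$ with comeager domain.

For measure, by countable exhaustion it suffices to show that any $R'\subseteq R$ with non-null domain has an analytic subset with non-null domain. Fix $0<\varepsilon<\mu(\operatorname{dom}R')$. In round $n$, player I plays bits $x(n),t(n)$, and II plays a clopen set $O_n$ of measure at most $\varepsilon8^{-n-1}$. Player I wins if $(x,t)\in R'$ and $x\notin\bigcup_nO_n$.

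A strategy for II has at most $4^{n+1}$ possible answers in round $n$. All its answers together cover measure at most $\varepsilon$, so I can defeat it. Thus I has a winning strategy, whose outcomes form an analytic subset of $R'$. The domain of this subset is not null, since II can cover any null set by a sequence of legal moves.

*Proof of (b).* Let WO be the set of codes of well-orderings of $\omega$, with $|v|$ the order type of $v$. Suppose first that
$$R^\#=\{(v,T):v\in\mathrm{WO},\ T\in R_{|v|}\}$$
has a code $(S,\varphi)$, as it does under (⋆). Let $\dot v_\alpha\in L$ be a $\mathrm{Coll}(\omega,\alpha)$-name for a code of $\alpha$. Generics for this forcing over $L[S][T]$ exist below every condition. Hence
$$T\in R_\alpha\iff L[S][T]\models\text{“}\mathrm{Coll}(\omega,\alpha)\text{ forces }L[S][\dot v_\alpha][T]\models\varphi(S,\dot v_\alpha,T)\text{”}.$$
By Lemma 3, any $T$ generic over $L[S]$ lies in every $R_\alpha$.

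Under AD, let $Y_\alpha\neq\emptyset$ be the set of witnesses to the largeness of $R_\alpha$. The Coding Lemma [Mo, 7D.5] gives a $\boldsymbol\Sigma^1_2$ set
$$Q\subseteq\{(v,y):v\in\mathrm{WO},\ y\in Y_{|v|}\}$$
containing, for each $\alpha$, a pair with $|v|=\alpha$. Replace $R_\alpha$ by its large subset
$$\{T:\exists(v,y)\in Q\ (|v|=\alpha\text{ and }T\text{ captures }y)\}.$$
Now $R^\#$ is $\boldsymbol\Sigma^1_2$. It has a code by Shoenfield absoluteness, and the first case applies. ∎

**Lemma 5.** Let $\psi$ be a localizer for $E$, suppose $D\preceq E\times\omega_1$, and let $h:2^\omega\to D$. There are a conull set $H$ and $g:H\to\Lambda$ such that, for all $Y\subseteq H$,
$$\psi[g[Y]]\text{ is bounded in }E\ \Longrightarrow\ h[Y]\text{ is bounded in }D.$$
The same holds with "comeager" in place of "conull".

*Proof.* Take $(D_{e,\alpha})$ as in Lemma 1. Let $\rho(x)$ be the least $\alpha$ such that $h(x)\in D_{e,\alpha}$ for some $e$. By Lemma 2, $\rho\le\alpha_0$ on a conull, respectively comeager, set $H_0$.

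For $x\in H_0$ the set $R_x=\{T:h(x)\in D_{\psi(T),\alpha_0}\}$ is large. Put $R_x=\Lambda$ elsewhere, and take $g$ from Lemma 4(a), restricted to $H_0$. If $e$ bounds $\psi[g[Y]]$, then $h[Y]\subseteq D_{e,\alpha_0}$. ∎

## 4. The thinning lemma

Sections 4 and 5 use only ZF+DC. Define
$$w_0=2,\qquad b_n=w_n^{\,n+2},\qquad w_{n+1}=2^{b_n+1}w_n .$$
Then $\prod_{i<n}b_i\le w_n$. For $s\subseteq b_n$ put
$$\|s\|_n=\frac{\log(1+|s|)}{\log b_n}.$$
This norm is monotone and subadditive. A union of at most $w_n$ sets of norm at most $\varepsilon$ has norm at most $\varepsilon+\frac1{n+2}$.

From now on $Z=\prod_n\mathcal P(b_n)$. Call $\sigma\in Z$ *small* if $\|\sigma(n)\|_n\to0$.

For infinite $a\subseteq\omega$, let
$$X_a=\Big\{x\in\prod_nb_n:x(n)=0\text{ for all }n\notin a\Big\},$$
with the uniform product measure $\mu$. Each $b_n$ is a power of 2, so there is a measure-preserving homeomorphism between $X_a$ and $2^\omega$.

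Call $Y\subseteq\prod_n b_n$ *$a$-evasive* if for every small $\sigma$ some $x\in Y$ satisfies $x(n)\notin\sigma(n)$ for almost all $n\in a$.

**Lemma 6.** Let $K\subseteq X_a$ be compact of positive measure. Let $x\mapsto\sigma_x$ be a continuous map $K\to Z$ with small values. Then there are a compact $a$-evasive $Y\subseteq K$ and a small $\tau$ such that
$$\sigma_x(n)\subseteq\tau(n)\quad\text{for all }x\in Y\text{ and all }n\notin a.$$

*Proof.* By Egorov's theorem, shrink $K$ so that $\varepsilon_n=\max_{x\in K}\|\sigma_x(n)\|_n$ tends to 0. Let $\delta=\mu(K)>0$. Write $[t]$ for the cylinder in $X_a$ determined by a finite sequence $t$.

We build a tree of sequences $t$ and compact sets $K_t\subseteq K\cap[t]$, decreasing along branches. For $t$ of length $n$ we require
$$\mu(K_t)\ge\frac{\delta}{w_n}\,\mu([t]),\qquad x\mapsto\sigma_x{\restriction}n\text{ is constant on }K_t .$$
Start with $K_\emptyset=K$. Given $t$ of length $n$, put $\eta=\delta/w_n$.

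* If $n\notin a$, the only successor of $t$ is $t^\frown0$, which determines the same cylinder.
* If $n\in a$, the successors are the $t'=t^\frown i$ with $\mu(K_t\cap[t'])\ge\frac\eta2\mu([t'])$. The proportion $p$ of such $i<b_n$ satisfies $\eta\le p+\eta/2$. So there are at least $\delta b_n/(2w_n)$ successors.

For each successor $t'$, partition $K_t\cap[t']$ according to the value of $\sigma_x(n)$. There are at most $2^{b_n}$ pieces, all compact. Let $K_{t'}$ be one of largest measure. Its relative measure in $[t']$ is at least $\eta2^{-b_n-1}=\delta/w_{n+1}$, as required.

Let $Y$ be the set of branches of the tree. For $x\in Y$, the intersection $\bigcap_nK_{x\restriction n}$ is nonempty by compactness, so it equals $\{x\}$. Thus $Y\subseteq K$, and on $Y$ the value $\sigma_x(n)$ is determined by $x{\restriction}(n+1)$.

If $n\notin a$, this value is determined by $x{\restriction}n$, so there are at most $w_n$ possibilities. Let $\tau(n)$ be their union, and let $\tau(n)=\emptyset$ for $n\in a$. Then $\|\tau(n)\|_n\le\varepsilon_n+\frac1{n+2}$, so $\tau$ is small.

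Finally, if $\sigma$ is small, then for large $n$
$$|\sigma(n)|<b_n^{1/2}\le\delta b_n/(2w_n).$$
So some branch avoids $\sigma(n)$ at all large $n\in a$. ∎

## 5. The orders $\mathbf A_F$ and $\mathbf B_F$

Let $\mathbf C$ be the preorder of pairs $(z,I)$ from (F3) for our space $Z$. Since $Z$ is homeomorphic to $2^\omega$, we have $\mathbf C\preceq\mathcal M\preceq\mathbf C$. For a filter $F$ define the following.

* $\mathbf L_F$ is the set of small sequences, with $\sigma\le\tau$ if $\{n:\sigma(n)\subseteq\tau(n)\}\in F$.
* $\mathbf B_F=\mathbf C\times\mathbf L_F$.
* $\mathbf A_F$ is the set of pairs $(\sigma,I)$ with $\sigma$ small and $I$ an interval partition. Put $(\sigma,I)\le(\tau,J)$ if there is $c\in F$ such that almost every interval of $J$ contains an interval $P$ of $I$ with $\sigma(n)\subseteq\tau(n)$ for all $n\in P\cap c$.

These are preorders; for transitivity, intersect the witnesses from $F$. If $G\subseteq F$, the identity maps $\mathbf A_G\to\mathbf A_F$ and $\mathbf B_G\to\mathbf B_F$ are monotone.

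**Lemma 7.** Each of $\mathbf L_F$, $\mathbf C$, $\mathbf B_F$ and $\mathbf A_F$ has a localizer. In particular, each is σ-directed.

*Proof.* We may take $F=\mathrm{Fr}$. Code finite objects by integers.

*The order $\mathbf L_{\mathrm{Fr}}$.* A *$j$-piece* is a finite partial element of $Z$ all of whose values have norm at most $4^{-j}$. Let $\psi(T)(n)$ be the union of the sets $p(n)$, over all $j$ and all $j$-pieces $p\in T(j)$ defined at $n$. For fixed $j_0$ and large $n$, only levels $j\ge j_0$ contribute. The norm is then at most $\sum_{j\ge j_0}2^j4^{-j}$, so $\psi(T)$ is small.

Given a small $\sigma$, choose $k_0<k_1<\cdots$ with $\|\sigma(n)\|_n\le4^{-j}$ for $n\ge k_j$. Then $y(j)=\sigma{\restriction}[k_j,k_{j+1})$ is the required witness.

*The order $\mathbf C$.* This is the classical argument. A *$j$-list* consists of $2^j$ partial elements of $Z$ whose domains are disjoint nonempty finite intervals in $[j,\infty)$, listed from left to right.

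From at most $2^j$ such lists we can select one member each, with disjoint domains. To do so, select a first member that ends earliest, discard its list and the first members of all other lists, and repeat.

Let $q_j$ be the union of the members selected in this way from the $j$-lists in $T(j)$. Put $j_0=0$, and let $j_{k+1}>j_k$ be least with $\operatorname{dom}q_{j_k}\subseteq[j_k,j_{k+1})$. Let $\psi(T)$ consist of $\bigcup_kq_{j_k}$, extended by the value $\emptyset$, and the partition into the intervals $[j_k,j_{k+1})$.

Given $(z,I)$, let $y(j)$ list the restrictions of $z$ to $2^j$ intervals of $I$ lying in $[j,\infty)$. If $T$ captures $y$, then $(z,I)\le\psi(T)$.

*The remaining orders.* The product $\mathbf B_{\mathrm{Fr}}$ now has a localizer. If $((\sigma,I),\sigma)\le((z,J),\tau)$ in $\mathbf B_{\mathrm{Fr}}$, then $(\sigma,I)\le(\tau,J)$ in $\mathbf A_{\mathrm{Fr}}$. This gives a localizer for $\mathbf A_{\mathrm{Fr}}$. ∎

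**Lemma 8.** $\omega^\omega\preceq\mathbf A_F\preceq\mathcal M\preceq\mathbf B_F\preceq\mathcal N$.

*Proof.* The third reduction is immediate. The fourth follows from Lemma 7 and (F1).

For the first, assign to $(\sigma,I)$ the set of $f\in\omega^\omega$ such that $\max_{m\le k}f(m)<l$ for almost all intervals $[k,l)$ of $I$. These sets increase with $(\sigma,I)$ and cover $\omega^\omega$. Each is bounded by the function sending $m$ to the right endpoint of the interval after the one containing $m$. Apply Lemma 1.

For the second, it suffices to show $\mathbf A_{\mathrm{Fr}}\preceq\mathbf C$. Number the intervals of a partition from 0. Call $(\sigma,I)$ *tame* if $\|\sigma(n)\|_n\le1/k$ on the $k$-th interval of $I$, for all $k\ge1$. By coarsening the partition, every element of $\mathbf A_{\mathrm{Fr}}$ lies below a tame one.

Assign to $(z,J)\in\mathbf C$ the downward closure in $\mathbf A_{\mathrm{Fr}}$ of the set of tame pairs that are below $(z,J)$ in $\mathbf C$. These sets increase and cover $\mathbf A_{\mathrm{Fr}}$. It remains to bound them.

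For $n$ in the $k$-th interval of $J$, let $\tau(n)=z(n)$ if $k\ge1$ and $\|z(n)\|_n\le2/k$, and let $\tau(n)=\emptyset$ otherwise. Then $\tau$ is small. Suppose $(\sigma,I)$ is tame and below $(z,J)$ in $\mathbf C$. For large $k$, the $k$-th interval of $J$ contains an interval of $I$, of index $i(k)$, on which $\sigma=z$. The indices $i(k)$ increase strictly, so eventually $i(k)\ge k/2$. Then $\sigma=\tau$ on that interval. Hence $(\sigma,I)\le(\tau,J)$ in $\mathbf A_{\mathrm{Fr}}$. ∎

**Lemma 9.** Let $K$ be compact, let $x\mapsto(z_x,I_x)\in\mathbf C$ be continuous on $K$, and suppose $u$ matches every $(z_x,I_x)$. Then there is a partition $J$ such that, for every $x\in K$, each interval of $J$ contains an interval of $I_x$ on which $z_x=u$.

*Proof.* Fix $k$. For $l>k$, consider the set of $x$ for which $[k,l)$ contains such an interval. These sets are open, increase with $l$, and cover $K$. So one of them equals $K$. Iterate to define $J$. ∎

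## 6. Proof of Theorem A and the Corollary

**Part 2.** If $G\subseteq F$, all four reductions follow from the monotonicity of the identity maps.

Suppose $G\not\subseteq F$, and choose $a$ with $\omega\setminus a\in G\setminus F$. Then $a$ is *$F$-positive*: it meets every member of $F$, necessarily in an infinite set. For $x\in X_a$ let $\hat x$ be the small sequence $\hat x(n)=\{x(n)\}$.

*Claim 1: $\mathbf A_F\not\preceq\mathbf A_G\times\omega_1$.*

Suppose otherwise. Apply (F4) to the proper filter generated by $F$ and $a$. We get a partition $I^*$ such that, for each $c\in F$, the set $c\cap a$ meets almost every interval of $I^*$. Put $h(x)=(\hat x,I^*)$.

Lemmas 5 and 7 give a map $e(x)=(\sigma_x,I_x)\in\mathbf A_G$ on a conull subset of $X_a$, such that $h[Y]$ is bounded whenever $e[Y]$ is. The map $e$ is measurable. By Lusin's theorem it is continuous on a compact set $K$ of positive measure.

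Take $Y$ and $\tau$ from Lemma 6. Lemma 9, applied with a constant first coordinate, gives a partition $J$ each of whose intervals contains an interval of $I_x$, for every $x\in Y$. Then $(\tau,J)$ bounds $e[Y]$, as witnessed by $\omega\setminus a\in G$.

So $h[Y]$ has a bound $(\sigma,I)$ in $\mathbf A_F$. Choose $x\in Y$ with $x(n)\notin\sigma(n)$ for almost all $n\in a$, and let $c\in F$ witness $h(x)\le(\sigma,I)$. For infinitely many intervals $P$ of $I^*$ we have $x(n)\in\sigma(n)$ throughout $P\cap c$. Almost all of these intervals meet $c\cap a$. This is a contradiction.

*Claim 2: $\mathbf L_F\not\preceq\mathbf B_G\times\omega_1$. Hence $\mathbf B_F\not\preceq\mathbf B_G\times\omega_1$.*

Suppose otherwise, and put $h(x)=\hat x$. The category form of Lemma 5 gives a map $e(x)=((z_x,I_x),\sigma_x)\in\mathbf B_G$ on a comeager $H\subseteq X_a$, such that $h[Y]$ is bounded whenever $e[Y]$ is.

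For each $x\in H$, comeager many $u\in Z$ match $(z_x,I_x)$. By Kuratowski–Ulam, a single $u$ does so for comeager many $x$. Shrink $H$, keeping it comeager, so that $u$ matches $(z_x,I_x)$ for all $x\in H$ and $e$ is continuous on $H$.

By (F3) for $\prod_{n\in a}b_n$, there are $x_0\in X_a$ and a partition of $a$ into consecutive finite blocks such that $H$ contains every $x\in X_a$ agreeing with $x_0$ on infinitely many blocks. Either the union of the even blocks or the union of the odd blocks is $F$-positive. Call it $a'$. Then
$$K=\{x\in X_a:x=x_0\text{ outside }a'\}$$
is a compact subset of $H$, and it is naturally a copy of $X_{a'}$.

By Lemma 9, the pairs $(z_x,I_x)$ for $x\in K$ are bounded in $\mathbf C$. Apply Lemma 6 to the whole of this copy of $X_{a'}$, with its own product measure. We obtain an $a'$-evasive $Y\subseteq K$ and a small $\tau$ with $\sigma_x(n)\subseteq\tau(n)$ for $x\in Y$ and $n\notin a'$. Since $\omega\setminus a'\in G$, the set $e[Y]$ is bounded.

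So some small $\sigma$ satisfies $\{n:x(n)\in\sigma(n)\}\in F$ for all $x\in Y$. By evasiveness, one of these sets has finite intersection with $a'$. This contradicts the $F$-positivity of $a'$ and proves Part 2.

**Part 1.** The reductions are Lemma 8.

If $F\ne\mathcal P(\omega)$, Part 2 gives $\mathbf A_F\not\preceq\mathbf A_{\mathcal P(\omega)}$ and $\mathbf B_F\not\preceq\mathbf B_{\mathcal P(\omega)}$. Therefore $\mathbf A_F\not\preceq\omega^\omega$ and $\mathbf B_F\not\preceq\mathcal M$.

If $F\ne\mathrm{Fr}$, Part 2 gives $\mathbf A_{\mathrm{Fr}}\not\preceq\mathbf A_F$ and $\mathbf B_{\mathrm{Fr}}\not\preceq\mathbf B_F$. Therefore $\mathcal M\not\preceq\mathbf A_F$ and $\mathcal N\not\preceq\mathbf B_F$.

**Part 3.** Suppose $(D_N)_{N\in\mathcal N}$ witnesses $\omega_1\preceq\mathcal N$. The sets $R_\alpha=\{T:\alpha\in D_{\psi_{\mathcal N}(T)}\}$ are large. By Lemma 4(b), one $D_N$ contains all infinite $\alpha<\omega_1$, which is impossible. So $\omega_1\not\preceq\mathcal N$, and $\mathcal N\prec\mathcal N\times\omega_1$.

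Suppose $(D_\alpha)_{\alpha<\omega_1}$ witnesses $\omega^\omega\preceq\omega_1$. Identify $\omega^\omega$ with a comeager subset of $2^\omega$. By Lemma 2, some $D_\alpha$ is comeager. But bounded subsets of $\omega^\omega$ are meager.

The σ-directed set $\mathcal N\times\omega_1$ has a cofinal subset that is the range of a map $r$ on $\omega^\omega$, by (F2) and the coding of countable ordinals. Assign to each countable $c\subseteq\omega^\omega$ the downward closure of $r[c]$. By Lemma 1, $\mathcal N\times\omega_1\preceq\mathrm{Top}$.

Finally, suppose $\mathrm{Top}\preceq\mathcal N\times\omega_1$. Let $h(x)$ be the set of finite modifications of $x\in2^\omega$, and take $g$ from Lemma 5 for $\psi_{\mathcal N}$. By Lusin's theorem, $g$ is continuous on a perfect compact set $K$.

Choose $\ell_0<\ell_1<\cdots$ such that on $K$ the value $g(x)(j)$ depends only on $x{\restriction}\ell_j$. By splitting one node at a time, sufficiently rarely, choose a perfect $Y\subseteq K$ with at most $j+1$ restrictions to $\ell_j$ for each $j$.

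The clopen sets used at level $j$ in the sets $\psi_{\mathcal N}(g(x))$, for $x\in Y$, together cover measure at most $(j+1)2^{-j}$. By Borel–Cantelli, $\bigcup_{x\in Y}\psi_{\mathcal N}(g(x))$ is null. So $h[Y]$ is bounded and $Y$ is countable, a contradiction. ∎

**Proof of the Corollary.** Fix an almost disjoint family of infinite sets $a_r\subseteq\omega$, indexed by $\mathbb R\cup\{\infty\}$. For $U\subseteq\mathbb R$, let $F_U$ be generated by $\mathrm{Fr}$ and the sets $\omega\setminus a_r$ with $r\notin U$. Then $F_U\notin\{\mathrm{Fr},\mathcal P(\omega)\}$, and $U\subseteq U'$ if and only if $F_{U'}\subseteq F_U$.

By Theorem A, the required embeddings send $U$ to $\mathbf A_{F_U}$, $\mathbf B_{F_U}$ and $\mathbf A_{F_U}\times\omega_1$. Any partial order on a quotient of $\mathbb R$ embeds into $\mathcal P(\mathbb R)$ by taking lower cones.

For $a\subseteq\omega$ put
$$a^+=\{3n:n\in a\}\cup\{3n+1:n\in\omega\},\qquad F^a=\{c:a^+\subseteq^*c\}.$$
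Then $a\subseteq^*a'$ if and only if $F^{a'}\subseteq F^a$. Both $\mathbf A_{F^a}$ and $\mathbf B_{F^a}$ are Borel; for the former, the witness $c$ can always be taken to be $a^+$. ∎

## 7. Proof of Theorem B

Work in ZFC. A *σ-ideal of compact sets* in a compact metric space is a family of compact sets closed under compact subsets and compact countable unions. It carries the Vietoris topology and is ordered by inclusion. It has *property $(*)$* if any countably many of its members lie in a $G_\delta$ set all of whose compact subsets are in the ideal.

We use three results about analytic σ-ideals of compact sets, all stated in [So2].

* If there is a Tukey map between two of them, there is one measurable for the σ-algebra generated by the analytic sets [SoT].
* Those with property $(*)$ are Tukey below NWD [So1].
* Any that is not the family of all compact subsets of an open set is Tukey above $\mathbb N^{\mathbb N}$ [KLW, SoT].

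For infinite $a$ and small $\sigma$, define the $G_\delta$ set
$$W_a(\sigma)=\{x\in X_a:x(n)\in\sigma(n)\text{ for infinitely many }n\in a\}.$$
Let $\mathcal I_a$ be the family of compact sets contained in some $W_a(\sigma)$. Since $\mathbf L_{\mathrm{Fr}}$ is σ-directed, $\mathcal I_a$ is a σ-ideal with property $(*)$. It contains all singletons and no $a$-evasive set. In particular $X_a\notin\mathcal I_a$.

A compact $K\subseteq X_a$ belongs to $\mathcal I_a$ if and only if for every $k$ there is a $k$-piece $p_k$ (see Lemma 7), with domain contained in $a\setminus k$, such that
$$\forall x\in K\ \exists n\in\operatorname{dom}p_k\quad x(n)\in p_k(n).$$
Necessity follows from compactness. For sufficiency, the sequence $\sigma^K(n)=\bigcup_kp_k(n)$ is small by subadditivity, and $K\subseteq W_a(\sigma^K)$.

The displayed condition is open in $K$, so $\mathcal I_a$ is $G_\delta$. Taking the least suitable $p_k$ makes $K\mapsto\sigma^K$ Borel. By the quoted results, $\mathbb N^{\mathbb N}\le_T\mathcal I_a\le_T\mathrm{NWD}$.

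**Claim.** For infinite $a,c\subseteq\omega$, we have $\mathcal I_a\le_T\mathcal I_c$ if and only if $a\subseteq^*c$.

*Proof.* Suppose $a\subseteq^*c$. For $K\in\mathcal I_a$, let $f(K)$ be the set of points of $X_c$ that agree on $a\cap c$ with some point of $K$. Then $f(K)\in\mathcal I_c$.

Given a compact $L\subseteq W_c(\sigma)$, the set $L'=\{x\in X_a:f(\{x\})\subseteq L\}$ is closed and contains every $K$ with $f(K)\subseteq L$. For $x\in L'$, choose $x'\in f(\{x\})$ avoiding $\sigma(n)$ at almost all $n\in c\setminus a$. Since $x'\in W_c(\sigma)$, we get $x\in W_a(\sigma)$. So $L'\in\mathcal I_a$, and $f$ is Tukey.

Conversely, suppose $a\setminus c$ is infinite and $\mathcal I_a\le_T\mathcal I_c$. By the first part we may replace $a$ by $a\setminus c$, so assume $a\cap c=\emptyset$. Take a measurable Tukey map $f$, and put $\sigma_x=\sigma^{f(\{x\})}$.

By Lusin's theorem, both $x\mapsto f(\{x\})$ and $x\mapsto\sigma_x$ are continuous on a compact subset of $X_a$ of positive measure. Take $Y$ and $\tau$ from Lemma 6. The set $\bigcup_{x\in Y}f(\{x\})$ is compact by continuity. It is contained in $W_c(\tau)$, because $c\cap a=\emptyset$.

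Since $f$ is Tukey, the singletons from $Y$ are bounded in $\mathcal I_a$. Thus $Y\in\mathcal I_a$, although $Y$ is $a$-evasive. This is a contradiction. ∎

So $a\mapsto\mathcal I_{a^+}$ embeds $\mathcal P(\omega)/\mathrm{fin}$. Each $a^+$ is infinite and coinfinite, so the Claim provides ideals $\mathcal I_c$ strictly below and strictly above $\mathcal I_{a^+}$. Hence the image lies strictly between $\mathbb N^{\mathbb N}$ and NWD. ∎

## 8. Proof of Theorem C

Work in ZF. A Tukey map always gives a pre-Tukey reduction. Under AC, choosing a point in each $\pi(d)$ gives the converse. Now assume that $D\preceq E$ always implies $D\le_TE$.

**Step 1: choice holds for well-ordered families.** Otherwise let $\lambda$ be least such that some family $(X_\alpha)_{\alpha<\lambda}$ of nonempty sets has no choice function. Then $\lambda$ is a limit ordinal.

Let $E$ be the set of choice functions for proper initial segments of the family, preordered by length. By minimality, length is a monotone surjection $E\to\lambda$. So there is a Tukey map $f:\lambda\to E$, and the lengths of its values are unbounded in $\lambda$. Choose $f(\beta)(\alpha)\in X_\alpha$, where $\beta$ is least with $\alpha\in\operatorname{dom}f(\beta)$. This is a choice function, a contradiction.

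The usual proofs of the following facts use choice only for well-ordered families, so we may now use them:

* countable unions of countable sets are countable;
* successor cardinals are regular;
* Fodor's lemma;
* Ulam's theorem that a stationary subset of $\nu^+$ splits into $\nu^+$ stationary sets.

**Step 2: choice holds for families indexed by $R=2^\kappa$, for any infinite ordinal $\kappa$.** Let $(X_r)_{r\in R}$ be a family of nonempty sets.

By an iteration of length $\omega_1$, choose a cardinal $\nu>\kappa$ of cofinality $\omega_1$ such that the Hartogs number of $[R\times\beta]^{\le\omega}$ is below $\nu$ for all $\beta<\nu$. Put $\lambda=\nu^+$. We have
$$[R\times\nu]^{\le\omega}=\bigcup_{\beta<\nu}[R\times\beta]^{\le\omega},$$
so the regular cardinal $\lambda$ does not inject into this set. Nor, then, does it inject into $[R\times\beta]^{\le\omega}$ for any $\beta<\lambda$. A function on a subset of $\lambda$ has well-orderable range, so we obtain:

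(†) For $\beta<\lambda$, every map from an unbounded subset of $\lambda$ into $[R\times\beta]^{\le\omega}$ is constant on an unbounded set.

Take pairwise disjoint stationary sets $\Sigma_p\subseteq\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$, indexed by the finite partial functions $p$ from $\kappa$ to 2. For $r\in R$ put $S_r=\bigcup_{p\subseteq r}\Sigma_p$. If $u\subseteq R$ is finite and $r\notin u$, some finite $p\subseteq r$ is contained in no member of $u$. Hence $S_r\setminus\bigcup_{s\in u}S_s$ is stationary.

Let $D$ be the set of countable $d\subseteq R\times\lambda$ such that

* $\operatorname{supp}d=\{s:d_s\ne\emptyset\}$ is finite, where $d_s$ is the section at $s$;
* each $d_s$ is disjoint from $S_s$ and is *closed*, meaning that it contains the supremum of each of its nonempty subsets.

This set is directed by inclusion. Let $E$ consist of the pairs $(d,c)$ with $d\in D$ and $c$ a choice function for $(X_s)_{s\in\operatorname{supp}d}$. Preorder $E$ by inclusion of first coordinates. The projection $E\to D$ is a monotone surjection, so there is a Tukey map $f:D\to E$.

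Fix $r\in R$. For $\alpha<\lambda$ of cofinality $\omega_1$ we have $\{(r,\alpha)\}\in D$. Write $f(\{(r,\alpha)\})=(d^\alpha,c^\alpha)$. We claim that $r\in\operatorname{supp}d^\alpha$ for some $\alpha$.

Suppose not. Each $d^\alpha\cap(R\times\alpha)$ is countable, so it lies in $R\times\beta$ for some $\beta<\alpha$. By Fodor's lemma and (†), there is an unbounded $U\subseteq\lambda$ on which both
$$d^\alpha\cap(R\times\alpha)=d^*\quad\text{and}\quad\operatorname{supp}d^\alpha=u$$
are constant. Here $r\notin u$.

The limit points $\delta$ of $U$ such that $d^\alpha\subseteq R\times\delta$ for all $\alpha\in U\cap\delta$ form a club. Choose such a $\delta$ in $S_r\setminus\bigcup_{s\in u}S_s$, and choose $\alpha_0<\alpha_1<\cdots$ in $U$ with supremum $\delta$. Put
$$d=\bigcup_nd^{\alpha_n}\ \cup\ (u\times\{\delta\}).$$
For $\gamma<\delta$, the set $d\cap(R\times(\gamma+1))$ is covered by finitely many $d^{\alpha_n}$, because those with $\alpha_n>\gamma$ contribute only points of $d^*\subseteq d^{\alpha_0}$. So each section of $d$ is closed, and $d\in D$.

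Thus the values $f(\{(r,\alpha_n)\})$ are bounded in $E$. Since $f$ is Tukey, some $d'\in D$ contains every $(r,\alpha_n)$. Then $\delta\in d'_r\cap S_r$, a contradiction. This proves the claim.

For each $r$, take the least $\alpha$ given by the claim and choose $c^\alpha(r)\in X_r$. This defines a choice function.

**Step 3: AC.** Let $\gamma$ be an ordinal, and let $\theta$ be the Hartogs number of $\mathcal P(\gamma)$. The sequences of length less than $\theta$ from $\mathcal P(\gamma)$ are coded injectively by subsets of a single ordinal. By Step 2, some function assigns to each non-surjective such sequence an element of $\mathcal P(\gamma)$ outside its range.

Recursion with this function must enumerate $\mathcal P(\gamma)$ in fewer than $\theta$ steps. So the power set of every ordinal is well-orderable. In ZF this implies AC [J, Theorem 9.1]. ∎
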